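\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ho}{\widehat{\otimes}}
\newcommand{\fr}[1]{\mathfrak{#1}}

\begin{document}

\title[Theorems A and B for $\D^\infty$-modules]{Theorems A and B for $\D^\infty$-modules on Stein manifolds and flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Cartan's Theorem B and the Beilinson--Bernstein vanishing theorem for Sato's sheaf $\D^\infty$ of holomorphic differential operators of infinite order. On a Stein manifold or a complex flag variety, every $\D^\infty$-module which locally has a resolution by finite free modules is acyclic, and it can be recovered from its global sections by a completed tensor product. We require no global presentation, filtration, holonomicity or Hausdorff condition. For coherent analytic modules over the operators of finite order, both conclusions fail already on the projective line.
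\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Two classical theorems allow one to study a sheaf of modules through its global sections. By Cartan's Theorems A and B, a coherent sheaf on a Stein manifold is globally generated and has no higher cohomology. By the theorem of Beilinson--Bernstein \cite{BB}, the same holds for algebraic $\D$-modules on a flag variety.

In complex analysis, the natural ring of local operators is larger than $\D$. The continuous endomorphisms of the sheaf of holomorphic functions form Sato's sheaf $\D^\infty$ of differential operators of infinite order (\cite{SKK}, \cite{Ishimura}). Its modules are the objects which are reconstructed from holomorphic solution complexes \cite{PS}, and they are needed for the differential equations of theta zero-values (\cite{SKKtheta}, \cite{Kapranov}).

Over a $p$-adic field, both theorems have been extended to operators of infinite order: by Ardakov--Wadsley for affinoids \cite{AW}, and by Ardakov for flag varieties \cite{Ardakov}. These proofs write the ring of operators as a limit of Noetherian Banach algebras. This is impossible over $\C$, where the relation $[\partial,z]=1$ has no solution in a nonzero Banach algebra. To our knowledge, the vanishing of $\HH^1$ has remained open over $\C$ even for locally free $\D^\infty$-modules on a disc or on $\mathbb{P}^1$.

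There are two obstacles:
\begin{enumerate}[(i)]
\item an operator close to the identity need not be invertible, so local presentations cannot be glued by the usual proof of Cartan's matrix lemma;
\item a matrix of operators need not have closed range, so spaces of sections need not be Hausdorff.
\end{enumerate}

In this paper, we treat all modules which are \textbf{pseudo-coherent}, in the sense that they locally admit a (possibly infinite) resolution by finite free modules. This includes all locally free modules of finite rank, whatever the order of their transition matrices. It also includes $\D^\infty\otimes_\D M$ for every coherent analytic $\D$-module $M$.

\begin{thm}\label{IntroA}
Let $X$ be a Stein manifold and let $\M$ be a pseudo-coherent $\D_X^\infty$-module.
\begin{enumerate}[(i)]
\item $\HH^q(X,\M)=0$ for all $q>0$.
\item Every point has a neighbourhood $B$ on which each section of $\M$ is the sum of a convergent series $\sum_k f_km_k|_B$, with $f_k\in\O(B)$ and $m_k\in\M(X)$.
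\item The functor $\Gamma(X,-)$ is exact and faithful on pseudo-coherent modules. In particular, $\M(X)=0$ only if $\M=0$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (i) is Theorem \ref{SteinB}. Parts (ii) and (iii) are contained in Theorem \ref{thmA}.
\end{proof}

Convergence in (ii) means that the series lifts to a convergent series in a finite free module which surjects onto $\M|_B$. Proposition \ref{localization} also determines the relations between such series.

Now let $X=G/P$ be a flag variety of a complex semisimple group, and let $\lambda$ be a character of the Lie algebra of $P$. We normalize the twisted sheaf $\D_\lambda$ so that $\D_0=\D_X$ (see subsection 5.2). We call $\lambda+\rho$ dominant if $\langle\lambda+\rho,\alpha^\vee\rangle\notin\mathbb{Z}_{<0}$ for all positive roots $\alpha$, and regular if these numbers are nonzero.

\begin{thm}\label{IntroB}
Let $\M$ be a pseudo-coherent $\D_\lambda^\infty$-module on $X=G/P$.
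\begin{enumerate}[(i)]
\item If $\lambda+\rho$ is dominant, then $\HH^q(X,\M)=0$ for all $q>0$.
\item If $\lambda+\rho$ is dominant and regular, then Theorem \ref{IntroA}.(ii) and (iii) hold on $X$, with coefficients $f_k\in\D_\lambda^\infty(B)$.
\end{enumerate}
\end{thm}
\begin{proof}
See Theorem \ref{flagB} and Theorem \ref{thmA}, respectively.
\end{proof}

One consequence is a local-global principle for B\'ezout equations in these rings.

\begin{cor}
Let $\A=\D_X^\infty$ with $X$ Stein, or $\A=\D_\lambda^\infty$ on $X=G/P$ with $\lambda+\rho$ dominant. A matrix over $\A(X)$ which has a left inverse near every point has a left inverse over $\A(X)$.
\end{cor}
\begin{proof}
Right multiplication by the matrix is a locally split epimorphism $\A^r\to\A^s$. Its kernel is pseudo-coherent by Lemma \ref{examples}, hence acyclic. So the basis of $\A(X)^s$ lifts to $\A(X)^r$.
\end{proof}

Operators of infinite order are essential for these results.

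\begin{thm}\label{IntroC}
There is a locally free analytic $\D$-module $M$ of rank two on $\mathbb{P}^1$ with the following property. If $Z$ is $\mathbb{P}^1$ or the closed disc $\{|z|\leq2\}$, then $\HH^0(Z,M)=0$ and $\HH^1(Z,M)$ is infinite-dimensional.
\end{thm}
\begin{proof}
This is Proposition \ref{counterexample}.
\end{proof}

Let us place these statements in context.
\begin{enumerate}[(i)]
\item Several theories of analytic localization exist over $\C$: quasi-coherent Fr\'echet sheaves on Stein spaces \cite{EP}, the derived equivalence of Hecht--Taylor on flag varieties \cite{HT}, and the derived quasi-coherent sheaves of Clausen--Scholze \cite{CS}. A derived equivalence does not by itself say that a sheaf has cohomology only in degree zero. This vanishing is the main point of the present paper. Once it is known, localization follows from the familiar method of resolving the diagonal.
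\item For a module with a global resolution by finite free modules, vanishing reduces at once to the case of the ring itself. In finite order, global resolutions come from global good filtrations, which exist for holonomic modules by Malgrange \cite{Malgrange}. The module $M$ in Theorem \ref{IntroC} has no such resolution, but our theorems apply to $\D^\infty\otimes_\D M$.
\item The conditions on $\lambda$ are those of \cite{BB}. The line bundles $\O(-2)$ and $\O(-1)$ on $\mathbb{P}^1$ show that neither can be omitted.
\item As in \cite{AW}, localization involves a completed tensor product. We do not know whether finitely many global sections always generate a given stalk, and we do not describe the essential image of $\Gamma(X,-)$.
\end{enumerate}

Our proof realizes the ring of operators as a direct summand of $\pi_*\O_Y$ for a Stein manifold $Y\to X$ on which the operators act locally. This is reminiscent of Jouanolou's trick. A pseudo-coherent module then determines a complex of sheaves on $Y$. This complex is not $\O_Y$-linear, but the bumping method of Andreotti--Grauert \cite{AG} and the compactness argument of Cartan--Serre still apply to it.

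\subsection*{Structure of the paper}
Section 2 collects the analytic facts which we use. In section 3, we choose compatible local resolutions of a pseudo-coherent module, and in section 4 we prove a general vanishing criterion. Section 5 verifies this criterion for Stein manifolds and flag varieties. In section 6, we recover a module from its global sections. Section 7 contains the example of Theorem \ref{IntroC}.

\subsection*{Conventions and notation}
Manifolds are Hausdorff, second countable and equidimensional. The empty set counts as Stein. Modules are left modules unless stated otherwise. We write $\ho$ for the completed projective tensor product, and `psh' for `smooth and plurisubharmonic'.

\section{Analytic background: Operators of infinite order}
\subsection{Fr\'echet spaces and Stein manifolds}
The following two propositions are classical; see \cite{Grothendieck}, \cite{GR} and \cite[chapter V]{Hormander}.

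\begin{prop}\label{Frechet}
Consider Fr\'echet spaces and continuous linear maps.
\begin{enumerate}[(i)]
\item A surjection is open, and null sequences lift along it to null sequences. An image of finite codimension is closed.
\item (Schwartz). If $u$ is surjective and $v$ is compact, then $u-v$ has finite-dimensional cokernel.
\item (Mittag-Leffler). If the maps $r:E_{b+1}\to E_b$, $b\in\mathbb{N}$, have dense image, then $(u_b)\mapsto(u_b-ru_{b+1})$ is a surjection of $\prod E_b$ onto itself.
\item If $E$ is nuclear, then $E\ho-$ is exact and commutes with countable products. Each element of $E\ho F$ has the form $\sum c_ke_k\otimes z_k$, with $\sum|c_k|<\infty$, $e_k\to0$ and $z_k\to0$.
\end{enumerate}
\end{prop}

\begin{prop}\label{Stein}
Let $Y$ be a Stein manifold.
\begin{enumerate}[(i)]
\item If $\pi:Y\to X$ is holomorphic and $U\subseteq X$ is a Stein open subset, then $\pi^{-1}U$ is Stein.
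\item $Y$ has a strictly psh exhaustion function. If $\psi$ is any psh function on $Y$, then $\{\psi<0\}$ is Stein, and $\O(Y)$ has dense image in $\O(\{\psi<0\})$.
\item $Y$ embeds as a closed submanifold of some $\C^m$, and is then a holomorphic retract of an open neighbourhood. Every holomorphic vector bundle on $Y$ is a direct summand of a trivial bundle of finite rank.
\end{enumerate}
\end{prop}

If $C$ is a complex of Fr\'echet spaces, we write $Z^j(C)$ for its cocycles and give $\HH^j(C)$ the quotient topology, which need not be Hausdorff.

\begin{lem}\label{homeo}
A continuous quasi-isomorphism $C\to C'$ of complexes of Fr\'echet spaces induces homeomorphisms on cohomology.
\end{lem}
\begin{proof}
The map $Z^j(C)\oplus C'^{j-1}\to Z^j(C')$ is surjective, hence open.
\end{proof}

\subsection{The sheaf $\D^\infty$}
Let $U\subseteq\C^n$ be open. A section of $\D^\infty$ on $U$ is a series $Q=\sum a_\beta\partial^\beta$ with $a_\beta\in\O(U)$, such that
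\begin{equation*}
\sup_\beta\ \sup_{z\in S}\ \beta!\,|a_\beta(z)|\,\epsilon^{-|\beta|}<\infty
\end{equation*}
for all compact $S\subseteq U$ and all $\epsilon>0$. Equivalently, the symbol $\sum a_\beta(z)\xi^\beta$ is $O(e^{\epsilon|\xi|})$ for every $\epsilon>0$, locally uniformly in $z$. Sending $Q$ to $\sum\beta!\,a_\beta t^\beta$ gives an isomorphism of Fr\'echet left $\O(U)$-modules
\begin{equation}\label{symbol}
\D^\infty(U)\cong\O(U\times\C^n).
\end{equation}
Thus $\D^\infty(U)$ is nuclear, $\D^\infty(U\times U')=\D^\infty(U)\ho\D^\infty(U')$, and $\D^\infty$ is acyclic on Stein open subsets of $\C^n$.

Multiplication is jointly continuous, and the formal adjoint is a continuous anti-automorphism. By Cauchy's inequalities, $Q$ acts continuously on the holomorphic functions on any open subset of $U\times Z$, where $Z$ is a complex manifold of parameters.

We also need two deeper facts.

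\begin{thm}\label{Dinfty}
Let $X$ be a complex manifold.
\begin{enumerate}[(i)]
\item $\D_X^\infty$ is the sheaf of those $\C$-linear endomorphisms of $\O_X$ which are continuous on each space of sections.
\item $\D_X^\infty$ is flat over $\D_X$ on both sides.
\end{enumerate}
\end{thm}
\begin{proof}
See \cite{Ishimura} for (i), and \cite[chapter II, section 3.4]{SKK} or \cite[section 3.4]{Bjork} for (ii).
\end{proof}

A twisted sheaf of differential operators $\D$ is glued from copies of $\D_X$ by automorphisms which are locally conjugation by an invertible holomorphic function. The same glueing data define $\D^\infty$, and we have $(\D^\op)^\infty=(\D^\infty)^\op$. Every twist is trivial on a coordinate ball.

Let $\Delta:X\to X\times X$ be the diagonal and write $\cS=\D\boxtimes\D^\op$. Left and right multiplication make $\Delta_*\D$ an $\cS$-module. We include a proof of the following well-known fact.

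\begin{lem}\label{delta}
Multiplication induces an isomorphism $\cS^\infty\otimes_\cS\Delta_*\D\cong\Delta_*\D^\infty$.
\end{lem}
\begin{proof}
We work near a point of the diagonal, with coordinates $z,z'$ on the two factors and trivial twist. The left hand side is the quotient of $\cS^\infty$ by the left ideal generated by the $z_i\otimes1-1\otimes z_i$ and the $\partial_i\otimes1-1\otimes\partial_i$. It suffices to show that every class contains an element $Q\otimes1$, since this element maps to $Q$.

Write a germ as $\sum\partial^\beta a_{\beta\gamma}(z,z')\partial'^\gamma$. The first relations allow us to replace $a_{\beta\gamma}(z,z')$ by $a_{\beta\gamma}(z,z)$. The result has the form $\sum Q_\gamma\otimes\partial^\gamma$, with joint symbol $p(z,\xi,\eta)$. The second relations allow us to replace this symbol by $p(z,\xi,\xi)$. In both steps, the division is carried out by the formula
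\begin{equation*}
f(v)-f(u)=\sum_i(v_i-u_i)\int_0^1(\partial_if)(u+s(v-u))\,\mathrm{d}s,
\end{equation*}
which preserves the growth conditions.
\end{proof}

\section{Pseudo-coherent modules}
\subsection{Definition and basic properties}
Let $\A$ be a sheaf of $\C$-algebras on a complex manifold $X$.

\begin{defn}
An $\A$-module $\M$ is \textbf{pseudo-coherent} if each point has an open neighbourhood on which there is an exact sequence
\begin{equation*}
\cdots\to\A^{r_2}\to\A^{r_1}\to\A^{r_0}\to\M\to0
\end{equation*}
with all $r_j$ finite.
\end{defn}

\begin{lem}\label{examples}
A module which is locally a direct summand of a finite free module is pseudo-coherent. If $M$ is a coherent $\D_X$-module, then $\D_X^\infty\otimes_{\D_X}M$ is pseudo-coherent.
\end{lem}
\begin{proof}
The image of an idempotent $e$ is resolved by using $1-e$ and $e$ alternately. A coherent $\D_X$-module locally has a resolution by finite free modules, so the second claim follows from Theorem \ref{Dinfty}.(ii).
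\end{proof}

\begin{lem}\label{acyclic}
Let $\cdots\to\mathcal{F}^{-1}\to\mathcal{F}^0\to\mathcal{G}\to0$ be an exact sequence of sheaves on a manifold $U$. If each $\mathcal{F}^j$ is acyclic on $U$, then so is $\mathcal{G}$, and the sequence of sections over $U$ is exact.
\end{lem}
\begin{proof}
The cohomological dimension of $U$ is finite. By dimension shifting, $\mathcal{G}$ and all kernels in the sequence are therefore acyclic.
\end{proof}

\subsection{Compatible resolutions}
Suppose that $\A$ is acyclic on every Stein open subset of $X$, and let $\M$ be pseudo-coherent.

Choose a countable, locally finite covering $(U_i)_{i\in I}$ by coordinate balls on which $\M$ has a resolution as above, such that smaller balls $U_i'\Subset U_i$ still cover $X$. If $X$ is compact, take $I$ finite. Fix a total order on $I$.

The letters $\sigma,\tau$ denote nonempty finite subsets of $I$ for which $U_\sigma=\bigcap_{i\in\sigma}U_i$ is nonempty. We write $\dim\sigma=|\sigma|-1$ and $A_\sigma=\A(U_\sigma)$. A \textbf{system} is a family of $A_\sigma$-modules $E_\sigma$ with transitive semilinear maps $E_\sigma\to E_\tau$ for $\sigma\subseteq\tau$. We resolve $\M$ by free systems, following Forster--Knorr \cite{FK}.

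\begin{lem}\label{system}
There is a complex of systems $L^\bullet$ in degrees $\leq0$, with an augmentation to the system $(\M(U_\sigma))$, such that
\begin{enumerate}[(i)]
\item each $L_\sigma^j$ is a finite free $A_\sigma$-module;
\item $\A(U)\otimes_{A_\sigma}L_\sigma^\bullet$ is a resolution of $\M(U)$ for every Stein open $U\subseteq U_\sigma$;
\item $A_\tau\otimes_{A_\sigma}L_\sigma^\bullet\to L_\tau^\bullet$ is a homotopy equivalence for $\sigma\subseteq\tau$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $(N_\sigma)$ be a system such that each $N_\sigma$ has a resolution by finite free modules. By Lemma \ref{acyclic}, $(\M(U_\sigma))$ is such a system. Choose finite generating sets $S_\sigma\subseteq N_\sigma$, and put
\begin{equation*}
L_\tau=\bigoplus_{\sigma\subseteq\tau}A_\tau^{S_\sigma}.
\end{equation*}
This is a system which surjects onto $(N_\tau)$. By the generalized Schanuel lemma, each of the kernels again has a resolution by finite free modules. Iterating, we obtain compatible resolutions $L_\sigma^\bullet\to\M(U_\sigma)$ satisfying (i).

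Let $\mathcal{P}^\bullet$ be a resolution of $\M|_{U_\sigma}$ by finite free sheaves. Then $L_\sigma^\bullet$ is homotopy equivalent to $\mathcal{P}^\bullet(U_\sigma)$ over $\M(U_\sigma)$. Hence $\A(U)\otimes L_\sigma^\bullet$ is homotopy equivalent to $\mathcal{P}^\bullet(U)$, and (ii) follows from Lemma \ref{acyclic}. In particular, the map in (iii) is a comparison map between free resolutions of the same module.
\end{proof}

For a system $E$ of right modules, define a complex $K(E)$ by
\begin{equation*}
K^j(E)=\prod_\sigma E_\sigma\otimes_{A_\sigma}L_\sigma^{j-\dim\sigma}.
\end{equation*}
Its differential is the sum of the \v{C}ech differential and $(-1)^{\dim\sigma}d_L$. The functor $E\mapsto K(E)$ is exact.

\begin{lem}\label{Cech}
Let $\Omega$ be $X$ or a Stein open subset of $X$, and let $E_\sigma=\A(\Omega\cap U_\sigma)$. Then $\HH^q(K(E))\cong\HH^q(\Omega,\M)$ for all $q$.
\end{lem}
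\begin{proof}
The augmentation maps $K(E)$ to the \v{C}ech complex of $\M$ for the covering $(\Omega\cap U_i)$. This \v{C}ech complex computes $\HH^q(\Omega,\M)$, by Lemma \ref{acyclic} and Leray's theorem.

The cone of the augmentation is the product totalization of a double complex whose columns, indexed by $p=\dim\sigma\geq0$, are exact by Lemma \ref{system}.(ii). A primitive of a cocycle in the cone can thus be constructed by induction on $p$.
\end{proof}

\section{A vanishing criterion}
\subsection{Stein hulls}
\begin{defn}
A \textbf{Stein hull} of $\A$ is a holomorphic map $\pi:Y\to X$ from a Stein manifold, together with a right $\pi^{-1}\A$-module structure on the sheaf of vector spaces $\O_Y$, such that
\begin{enumerate}[(i)]
\item each $a\in\A(U)$ acts continuously on $\O(W)$ for every open $W\subseteq\pi^{-1}U$;
\item the right $\A$-module $\A$ is a direct summand of $\pi_*\O_Y$.
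\end{enumerate}
\end{defn}

The action is not required to commute with multiplication by functions.

\begin{thm}\label{criterion}
If $\A$ has a Stein hull, then $\HH^q(X,\M)=0$ for every pseudo-coherent $\A$-module $\M$ and every $q>0$.
\end{thm}

The proof occupies the rest of this section. By Proposition \ref{Stein}.(i) and the classical Theorem B, $\pi_*\O_Y$ is acyclic on Stein open subsets. Hence so is $\A$, and we may fix $U_i$, $U_i'$ and $L^\bullet$ as in subsection 3.2.

For an open subset $W\subseteq Y$, put $W_\sigma=W\cap\pi^{-1}U_\sigma$ and $W'_\sigma=W\cap\pi^{-1}U'_\sigma$, and let
\begin{equation*}
C(W)=K\big((\O(W_\sigma))_\sigma\big),\qquad C'(W)=K\big((\O(W'_\sigma))_\sigma\big).
\end{equation*}
These are complexes of Fr\'echet spaces, by condition (i). If $W$ is relatively compact, only finitely many $\sigma$ contribute. We abbreviate $\HH^q(C(W))$ to $h^q(W)$.

We call $W$ \textbf{small} if it is Stein, relatively compact in $Y$, and contained in some $\pi^{-1}U_i$.

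\begin{lem}\label{small}
Let $W\subseteq\pi^{-1}U_i$ be small. Then $C(W)$ and $C'(W)$ are connected to $\O(W)\otimes_{A_i}L_i^\bullet$ by chains of continuous quasi-isomorphisms, which are natural in $W$ and compatible with the restriction $C(W)\to C'(W)$. In particular:
\begin{enumerate}[(i)]
\item $h^q(W)=0$ for $q>0$.
\item If $\psi$ is psh on $W$, then $h^0(W)\to h^0(\{\psi<0\})$ has dense image.
\end{enumerate}
\end{lem}
\begin{proof}
Since $W_\sigma\subseteq\pi^{-1}U_{\sigma\cup\{i\}}$, we have maps
\begin{equation*}
\O(W_\sigma)\otimes_{A_\sigma}L_\sigma^\bullet\longrightarrow
\O(W_\sigma)\otimes_{A_{\sigma\cup\{i\}}}L_{\sigma\cup\{i\}}^\bullet\longleftarrow
\O(W_\sigma)\otimes_{A_i}L_i^\bullet
\end{equation*}
whenever $W_\sigma\neq\emptyset$. They are homotopy equivalences by Lemma \ref{system}.(iii), and they commute with the transition maps. As there are only finitely many such $\sigma$, they induce quasi-isomorphisms of the total complexes.

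The total complex on the left is $C(W)$. The one on the right is the tensor product of $L_i^\bullet$ with the \v{C}ech complex of $\O_Y$ for a finite Stein covering of $W$. By the classical Theorem B, the natural map from $\O(W)\otimes_{A_i}L_i^\bullet$ to this complex is a quasi-isomorphism. The same construction applies to the $W'_\sigma$.

Now (i) holds because $L_i^\bullet$ lies in degrees $\leq0$. By Lemma \ref{homeo}, $h^0(W)$ is naturally a topological quotient of $\O(W)\otimes_{A_i}L_i^0$, so (ii) follows from Proposition \ref{Stein}.(ii).
\end{proof}

\begin{lem}\label{shrink}
If $W\subseteq Y$ is Stein and relatively compact, then $C(W)\to C'(W)$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
The assignments $V\mapsto C(V)$ and $V\mapsto C'(V)$ are bounded above complexes of sheaves on $W$. Their terms are finite sums of direct images of $\O$ from Stein open subsets of $W$, and hence are acyclic on $W$. The cone of the restriction map is an exact complex of sheaves by Lemma \ref{small}. Now apply Lemma \ref{acyclic}.
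\end{proof}

\subsection{Bumps}
A \textbf{sublevel set} is a subset $\{\psi<0\}\subseteq Y$, where $\psi$ is a strictly psh exhaustion function. Such a set is Stein and relatively compact. An inclusion $W\subseteq W^+$ of sublevel sets is a \textbf{bump} if $W^+\setminus W$ is contained in a small open set.

\begin{lem}[{compare \cite{AG}}]\label{chain}
Let $\psi$ be a strictly psh exhaustion function and let $a<b$. Then $\{\psi<a\}\subseteq\{\psi<b\}$ is a composition of finitely many bumps.
\end{lem}
\begin{proof}
Choose smooth functions $\chi_1,\dots,\chi_l\geq0$, each compactly supported in a small open set, whose sum is at most $1$ everywhere and equal to $1$ on $\{\psi\leq b\}$. Let $\epsilon=(b-a)/N$, with $N$ so large that all the functions $\psi_k=\psi-\epsilon(\chi_1+\dots+\chi_k)$ are strictly psh. For $c\leq b-\epsilon$, the sets $\{\psi_k<c\}$, $0\leq k\leq l$, form a chain of bumps from $\{\psi<c\}$ to $\{\psi<c+\epsilon\}$.
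\end{proof}

Let $W\subseteq W^+$ be a bump. Intersecting $W^+$ with a small open set which contains $W^+\setminus W$, we obtain a small open set $V$ with $W^+=W\cup V$. Each $W^+_\sigma$ is Stein, so the sequence
\begin{equation*}
0\to C(W^+)\to C(W)\oplus C(V)\to C(W\cap V)\to0
\end{equation*}
is exact. By Lemma \ref{small}.(i), we get $h^q(W^+)\cong h^q(W)$ for $q\geq2$, as well as an exact sequence
\begin{equation}\label{MV}
h^0(W^+)\to h^0(W)\oplus h^0(V)\to h^0(W\cap V)\to h^1(W^+)\to h^1(W)\to0.
\end{equation}

\begin{lem}\label{finite}
If $W$ is a sublevel set, then $h^1(W)$ is finite-dimensional.
\end{lem}
\begin{proof}
Write $W=\{\psi<0\}$ and $\widetilde{W}=\{\psi<1\}$. By Lemma \ref{chain} and (\ref{MV}), the map $h^1(\widetilde{W})\to h^1(W)$ is surjective. Together with Lemma \ref{shrink}, this shows that
\begin{equation*}
(\mathrm{res},d):Z^1(C(\widetilde{W}))\oplus C'^0(W)\to Z^1(C'(W))
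\end{equation*}
is surjective. Only finitely many $\sigma$ occur, and $W'_\sigma\Subset\widetilde{W}_\sigma$ for each of them. So $\mathrm{res}$ is compact by Montel's theorem. By Proposition \ref{Frechet}.(ii), $d$ has finite-dimensional cokernel, and this cokernel is $h^1(W)$ by Lemma \ref{shrink}.
\end{proof}

\begin{prop}\label{bump}
Let $W\subseteq W^+$ be a bump. Then $h^q(W^+)\to h^q(W)$ is bijective for $q>0$ and has dense image for $q=0$.
\end{prop}
\begin{proof}
Consider the continuous map of Fr\'echet spaces
\begin{align*}
\theta:Z^0(C(W))\oplus Z^0(C(V))\oplus C^{-1}(W\cap V)&\to Z^0(C(W\cap V)),\\
(z,v,u)&\mapsto z-v-du.
\end{align*}
Its image has finite codimension by (\ref{MV}) and Lemma \ref{finite}, and is therefore closed. It is also dense, by Lemma \ref{small}.(ii) applied to $W\cap V\subseteq V$. So $\theta$ is surjective, and $h^1(W^+)\cong h^1(W)$ by (\ref{MV}).

Now let $z\in Z^0(C(W))$. By Lemma \ref{small}.(ii), there are $v_k,u_k$ with $\theta(z,v_k,u_k)\to0$. Lift this null sequence along $\theta$ to a null sequence $(z_k,v_k',u_k')$. Then $z-z_k$ and $v_k-v_k'$ have the same class in $h^0(W\cap V)$. Hence the class of $z-z_k$ comes from $h^0(W^+)$. Since $z-z_k\to z$, this proves density.
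\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $\psi\geq0$ be a strictly psh exhaustion function, and put $Y_b=\{\psi<b\}$ for $b\in\mathbb{N}$, so that $Y_0=\emptyset$. By Lemma \ref{chain} and Proposition \ref{bump}, we have $h^q(Y_b)=0$ for $q>0$, and $h^0(Y_{b+1})\to h^0(Y_b)$ has dense image.

The restriction $C(Y_{b+1})\to C(Y_b)$ has dense image in each degree, by Proposition \ref{Stein}.(ii). So the closure of the image of
\begin{equation*}
Z^j(C(Y_{b+1}))\to Z^j(C(Y_b))
\end{equation*}
contains all coboundaries. For $j\geq0$, this image is therefore dense.

Let $q>0$ and $z\in Z^q(C(Y))$. Choose $y_b\in C^{q-1}(Y_b)$ with $dy_b=z|_{Y_b}$. By Proposition \ref{Frechet}.(iii), there are cocycles $u_b\in Z^{q-1}(C(Y_b))$ such that $y_{b+1}-y_b=u_b-u_{b+1}$ on $Y_b$. The elements $y_b+u_b$ define a primitive of $z$ in $C(Y)=\varprojlim C(Y_b)$. Thus $h^q(Y)=0$.

Finally, $\A$ is a direct summand of $\pi_*\O_Y$, so $K((A_\sigma)_\sigma)$ is a direct summand of $C(Y)$. The theorem now follows from Lemma \ref{Cech}.
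\end{proof}

\section{Stein hulls for $\D^\infty$}
Note that a Stein hull for $\A^\op$ involves a left action of $\A$ on $\O_Y$. In both cases below, $Y$ is open in a product $X\times Z$, and the operators act in the $X$-direction.

\subsection{Stein manifolds}
\begin{prop}\label{Steinhull}
If $X$ is Stein, then $(\D_X^\infty)^\op$ has a Stein hull.
\end{prop}
\begin{proof}
Let $z=(z_1,\dots,z_m):X\to\C^m$ be a closed embedding, and let $r$ be a holomorphic retraction of a neighbourhood onto $X$. The manifold
\begin{equation*}
Y=\{(x,y)\in X\times\C^m:\ y_j\neq z_j(x)\text{ for all }j\}\cong X\times(\C^\times)^m
\end{equation*}
is Stein. Let $\pi:Y\to X$ be the projection, and let $\D_X^\infty$ act on $\O_Y$ in the variable $x$, with $y$ as a parameter.

For $k\in\O(\pi^{-1}U)$ and a local section $f$ of $\O_U$, put
\begin{equation*}
T_k(f)(x)=\frac{1}{(2\pi\sqrt{-1})^m}\int_{|y_j-z_j(x)|=\epsilon}k(x,y)f(r(y))\,\mathrm{d}y_1\cdots\mathrm{d}y_m.
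\end{equation*}
This is independent of $\epsilon$, once $\epsilon$ is small enough. For $x$ near a given point $x_0$, the torus can be replaced by a fixed torus centred at $z(x_0)$. It follows that $T_k$ is a continuous sheaf endomorphism of $\O_U$, so that $T_k\in\D_X^\infty(U)$ by Theorem \ref{Dinfty}.(i). Differentiating under the integral over the fixed torus gives $T_{Qk}=QT_k$ for $Q\in\D_X^\infty(U)$.

For $k_0=\prod_j(y_j-z_j(x))^{-1}$, Cauchy's formula gives $T_{k_0}=1$. So $k\mapsto T_k$ is a $\D_X^\infty$-linear retraction of the map $\D_X^\infty\to\pi_*\O_Y$, $Q\mapsto Qk_0$.
\end{proof}

\begin{thm}\label{SteinB}
If $X$ is Stein, then every pseudo-coherent left or right $\D_X^\infty$-module is acyclic.
\end{thm}
\begin{proof}
For right modules, combine Proposition \ref{Steinhull} and Theorem \ref{criterion}. Let $\M$ be a pseudo-coherent left module, and let $\omega_X$ be the canonical bundle. Side-changing is locally given by the formal adjoint, so $\omega_X\otimes_\O\M$ is a pseudo-coherent right module. Since $\omega_X^{-1}$ is a direct summand of some $\O_X^N$, the sheaf $\M$ is a direct summand of $(\omega_X\otimes_\O\M)^N$.
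\end{proof}

\subsection{Flag varieties}
Let $G$ be a connected complex semisimple group. Let $P=LN$ and $P^+=LN^+$ be opposite parabolic subgroups, with common Levi subgroup $L$ and unipotent radicals $N$ and $N^+$. Lie algebras are denoted by gothic letters. Fix a maximal torus $T\subseteq L$, and choose the positive roots so that $\fr{p}$ contains all negative root spaces. Let $\rho$ be half the sum of the positive roots, and $\rho_P$ half the sum of the roots of $\fr{n}^+$.

Let $X=G/P$, with base point $o$. A character $\lambda$ of $\fr{p}$ determines a $G$-equivariant twisted sheaf $\D_\lambda$, together with a Lie algebra map $\fr{g}\to\D_\lambda(X)$ whose commutator action is the derivative of the $G$-action. It is normalized by
\begin{equation}\label{normalization}
\xi-\lambda(\xi)\in\fr{m}_o\D_{\lambda,o}\qquad\text{for all }\xi\in\fr{p}.
\end{equation}
For integral $\lambda$, it is the sheaf of differential operators on the line bundle $G\times^P\C_\lambda$. The canonical bundle corresponds to $-2\rho_P$, so that
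\begin{equation*}
\D_\lambda^\op\cong\D_{-\mu},\qquad\text{where }\mu=\lambda+2\rho_P.
\end{equation*}

Let $Y=G/L$. This is an affine variety, since $L$ is reductive. It is also the open $G$-orbit in $X\times G/P^+$. Let $\pi:Y\to X$ be the first projection, so that $\pi^{-1}(o)=P/L\cong N$.

The fibre of the second projection over $y=gP^+$ is the open cell $\Omega_y=gN^+o\subseteq X$. The Lie algebra $\mathrm{Ad}(g)\fr{n}^+$ trivializes the tangent bundle of this cell. There is thus a unique trivialization $\D_{-\mu}|_{\Omega_y}\cong\D_{\Omega_y}$ in which $\mathrm{Ad}(g)\fr{n}^+$ acts by vector fields, and it depends holomorphically on $y$.

Locally on $Y$, these trivializations differ from a fixed one by conjugation with an invertible holomorphic function $h(x,y)$, which is unique up to a function of $y$. The formula
\begin{equation*}
Q\cdot f=h^{-1}Q(hf),
\end{equation*}
where $Q$ acts in the variable $x$, therefore defines a $G$-equivariant left action of $\pi^{-1}\D_{-\mu}^\infty$ on $\O_Y$ by continuous operators.

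\begin{prop}\label{flaghull}
If $\lambda+\rho$ is dominant, then
\begin{equation*}
\Phi:\D_{-\mu}^\infty\to\pi_*\O_Y,\qquad Q\mapsto Q\cdot1
\end{equation*}
is an isomorphism of left $\D_{-\mu}^\infty$-modules.
\end{prop}

On operators of finite order, $\Phi$ is fibrewise the familiar map from a Verma module to its contragredient. We need an exponential bound for its inverse, which we obtain from the Casimir element. Recursions of this kind are a classical tool for estimates in Verma modules; compare \cite{GW}.

We use the above trivialization on the cell $\Omega=N^+o\cong N^+$. Choose exponential coordinates $x_\alpha$ on $N^+$ and $y_\alpha$ on $N$, indexed by the roots $\alpha$ of $\fr{n}^+$.

The fibre $V=\D_{-\mu,o}/\fr{m}_o\D_{-\mu,o}$ has as a basis the functionals $v_\beta=\partial^\beta/\beta!|_o$. The map $\Phi$ induces a $P$-equivariant map $\Phi_o:V\to\O(N)$ with $\Phi_o(v_0)=1$. Both $v_\beta$ and $y^\beta$ have $T$-weight $\nu=\sum\beta_\alpha\alpha$, and we call the height of $\nu$ their \textbf{degree}. In particular, $\Phi_o$ maps each weight space of $V$ to a space of polynomials of the same finite dimension.

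We also make $V$ a left $\fr{g}$-module, by setting $\xi\cdot v=-v\xi$. By (\ref{normalization}), the restriction of this action to $\fr{p}$ is the derivative of the $P$-action, twisted by $\mu$. By the PBW theorem, $V\cong U(\fr{g})\otimes_{U(\fr{p})}\C_\mu$ is the generalized Verma module of lowest weight $\mu$.

For each positive root $\alpha$, choose root vectors $e_\alpha$, $f_\alpha$ for $\alpha$, $-\alpha$ such that $(e_\alpha,f_\alpha)=1$ under the Killing form. Then $\Phi_o$ commutes with every $f_\alpha$.

\begin{lem}\label{Verma}
If $\lambda+\rho$ is dominant, then $\Phi_o:V\to\C[N]$ is bijective.
\end{lem}
\begin{proof}
We apply \cite[Theorem 9.12]{Humphreys} to the opposite system of positive roots. It states that $V$ is simple provided that $\langle\mu-\rho,\alpha^\vee\rangle\notin\mathbb{Z}_{<0}$ for all roots $\alpha$ of $\fr{n}^+$. If $w_L$ is the longest element of the Weyl group of $L$, then $\mu-\rho=w_L(\lambda+\rho)$, and $w_L$ permutes the roots of $\fr{n}^+$. So $V$ is simple.

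The kernel of $\Phi_o$ is stable under $T$ and the $f_\alpha$, and it does not contain $v_0$. If it were nonzero, a weight vector of least degree in it would be killed by all $f_\alpha$ and would generate a proper submodule. So $\Phi_o$ is injective. It is then bijective on each weight space.
\end{proof}

We give $V$ and $\C[N]$ the $\ell^1$-norms for the bases $v_\beta$ and $y^\beta$.

\begin{lem}\label{estimate}
If $\lambda+\rho$ is dominant, there is a constant $C$ such that $\|v\|\leq C^{k+1}\|\Phi_o(v)\|$ for all $v\in V$ of degree $k$.
\end{lem}
\begin{proof}
The $e_\alpha$ act on $V$ by transposes of first-order operators with polynomial coefficients, and the $f_\alpha$ act on $\C[N]$ by polynomial vector fields. On elements of degree at most $k$, all these operators therefore have norm at most $C_1(k+1)$, for some constant $C_1$.

Both norms are additive over weight spaces. So we may assume that $v$ has weight $\mu+\nu$ for the action of $\fr{g}$, where $\nu$ has height $k$. The Casimir element acts on a vector of weight $\eta$ as $(\eta,\eta-2\rho)+2\sum_{\alpha>0}e_\alpha f_\alpha$, and it acts on all of $V$ by the scalar $(\mu,\mu-2\rho)$. Hence
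\begin{equation*}
c(\nu)\,v=-2\sum_{\alpha>0}e_\alpha f_\alpha v,\qquad c(\nu)=(\nu,\nu)+2(\mu-\rho,\nu).
\end{equation*}
There exist $\delta>0$ and $k_0\geq1$ such that $|c(\nu)|\geq\delta(k+1)^2$ whenever $k\geq k_0$.

Let $a_k$ be the norm of $\Phi_o^{-1}$ on polynomials of degree at most $k$. It is finite by Lemma \ref{Verma}. Since $f_\alpha v$ has degree less than $k$, we obtain for $k\geq k_0$ that
\begin{equation*}
\|v\|\leq\frac{2C_1}{\delta(k+1)}\sum_{\alpha>0}a_{k-1}\|f_\alpha\Phi_o(v)\|\leq C_2\,a_{k-1}\|\Phi_o(v)\|,
\end{equation*}
with $C_2\geq1$ independent of $k$. Thus $a_k\leq C_2a_{k-1}$ for $k\geq k_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flaghull}]
Let $\widehat{V}$ be the Fr\'echet space of continuous functionals on $\O_{X,o}$. The degree of $v_\beta$ lies between $|\beta|$ and a fixed multiple of $|\beta|$. So $\widehat{V}$ consists of the series $\sum_ku_k$ with $u_k\in V$ of degree $k$ and $\|u_k\|^{1/k}\to0$. The space $\O(N)$ has the same description in terms of $\C[N]$.

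If we normalize $h$ by $h(o,y)=1$, then it is holomorphic on a neighbourhood of $\pi^{-1}(o)$. Hence $\Phi_o$ extends to the continuous map
\begin{equation*}
\widehat{\Phi}_o:\widehat{V}\to\O(N),\qquad\widehat{\Phi}_o(v)(y)=v(h(-,y)).
\end{equation*}
By Lemmas \ref{Verma} and \ref{estimate}, this map is bijective, and hence a topological isomorphism.

Let $U\subseteq\Omega\cong N^+$ be open. An operator $Q\in\D^\infty(U)$ determines a holomorphic map $q:U\to\widehat{V}$, given by $q(n)=(n^{-1}Qn)|_o$. Conversely, a holomorphic map $q$ determines the continuous sheaf endomorphism $(Qf)(n)=q(n)(f(n\,\cdot))$. By Theorem \ref{Dinfty}.(i), this identifies $\D^\infty(U)$ with the space of holomorphic maps $U\to\widehat{V}$.

Similarly, translation by $N^+$ identifies $\O(\pi^{-1}U)$ with the space of holomorphic maps $U\to\O(N)$. By equivariance, $\Phi$ corresponds to composition with $\widehat{\Phi}_o$. So $\Phi$ is an isomorphism on $\Omega$, and the $G$-translates of $\Omega$ cover $X$.
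\end{proof}

\begin{thm}\label{flagB}
If $\lambda+\rho$ is dominant, then every pseudo-coherent $\D_\lambda^\infty$-module on $G/P$ is acyclic.
\end{thm}
\begin{proof}
By Proposition \ref{flaghull}, $G/L\to G/P$ is a Stein hull for $(\D_{-\mu}^\infty)^\op\cong\D_\lambda^\infty$. Apply Theorem \ref{criterion}.
\end{proof}

\section{Localization}
In this section, either $X$ is Stein and $\A=\D_X^\infty$, or $X=G/P$ and $\A=\D_\lambda^\infty$ with $\lambda+\rho$ dominant and regular.

\subsection{Resolutions of the diagonal}
\begin{lem}\label{diagonal}
Every point of $X$ has arbitrarily small Stein neighbourhoods $B$ with the following property. There are a nuclear Fr\'echet space $E$, a continuous linear map $\iota:E\to\A(B)$, and exact sequences of right $\A(U)$-modules
\begin{equation*}
\cdots\to(E\ho\A(U))^{r_2}\to(E\ho\A(U))^{r_1}\to E\ho\A(U)\to\A(B\cap U)\to0,
\end{equation*}
natural in $U$, where $U$ runs over the Stein open subsets of coordinate balls. The last map sends $e\otimes Q$ to $\iota(e)Q$.

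If $X$ is Stein, we can take $r_j=0$ for large $j$, and $\iota(E)\subseteq\O(B)$.
\end{lem}
\begin{proof}
Suppose first that $X$ is Stein of dimension $n$, with a closed embedding $z:X\to\C^m$. Let $\widetilde{B}\subseteq\C^m$ be a polydisc around the given point, with coordinates $w_j$. Put $B=\widetilde{B}\cap X$ and $E=\O(\widetilde{B})$. By (\ref{symbol}),
\begin{equation*}
E\ho\A(U)\cong\O(\widetilde{B}\times U\times\C^n).
\end{equation*}
The functions $w_j-z_j$ form a regular sequence which cuts out a closed submanifold isomorphic to $(B\cap U)\times\C^n$. By the classical Theorem B, their Koszul complex resolves $\A(B\cap U)$. Its differentials are given by left multiplication, so they are right $\A(U)$-linear.

Now let $X=G/P$. Let $\D^{\mathrm{alg}}$ be the algebraic version of $\D_\lambda$, and put $R=\D^{\mathrm{alg}}(X)$. By \cite{BB}, the functors $\Gamma(X,-)$ and $\D^{\mathrm{alg}}\otimes_R-$ are quasi-inverse equivalences between quasi-coherent $\D^{\mathrm{alg}}$-modules and $R$-modules. (For general $P$, this follows by pulling back to the full flag variety, which preserves cohomology.) If $V$, $V'$ are affine Zariski open subsets, then $\D^{\mathrm{alg}}(V)$ is consequently flat as a right $R$-module, and
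\begin{equation}\label{algebraic}
\D^{\mathrm{alg}}(V)\otimes_R\D^{\mathrm{alg}}(V')\cong\D^{\mathrm{alg}}(V\cap V').
\end{equation}

The moment map $T^*X\to\fr{g}^*$ is proper, so $\mathrm{gr}\,R$ is finite over $\mathrm{Sym}\,\fr{g}$. Thus $R$ is a finitely generated algebra and $R\otimes R^\op$ is Noetherian. Choose a bimodule resolution $(R\otimes R)^{r_\bullet}\to R$ with $r_0=1$, whose first differential is given by the elements $u\otimes1-1\otimes u$ for finitely many algebra generators $u$.

Tensor this resolution with $\D^{\mathrm{alg}}(V)$ on the left and with $\D^{\mathrm{alg}}(V')$ on the right. By flatness and (\ref{algebraic}), we obtain a resolution of $\Delta_*\D^{\mathrm{alg}}$ by finite free $\D^{\mathrm{alg}}\boxtimes(\D^{\mathrm{alg}})^\op$-modules. Analytification is exact, so Theorem \ref{Dinfty}.(ii) and Lemma \ref{delta} yield a resolution
\begin{equation*}
(\cS^\infty)^{r_\bullet}\to\Delta_*\A,\qquad\cS=\D_\lambda\boxtimes\D_\lambda^\op.
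\end{equation*}

Let $B$ be a coordinate ball and put $E=\A(B)$. The sheaf $\cS^\infty$ is acyclic on $B\times U$, where its space of sections is $E\ho\A(U)$. The claim now follows from Lemma \ref{acyclic}.
\end{proof}

\subsection{Recovering a module from its global sections}
Let $\M$ be a pseudo-coherent $\A$-module, and choose $(U_i)$ and $L^\bullet$ as in subsection 3.2. Then $K=K((A_\sigma)_\sigma)$ is a complex of Fr\'echet spaces. Put $Z=Z^0(K)$, so that $\M(X)=Z/dK^{-1}$. For $z\in Z$, the component $z_i\in L_i^0$ lifts the restriction to $U_i$ of the global section defined by $z$.

Since $dK^{-1}$ need not be closed, we use this presentation to form tensor products. For a nuclear Fr\'echet space $E$, we set
\begin{equation*}
E\ho\M(X):=\mathrm{coker}(E\ho K^{-1}\to E\ho Z).
\end{equation*}
If $\M(X)$ is Hausdorff, this is the usual completed tensor product.

\begin{prop}\label{localization}
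Let $B\subseteq U_i$ be as in Lemma \ref{diagonal}. Then there is an exact sequence
\begin{equation*}
(E\ho\M(X))^{r_1}\to E\ho\M(X)\to\M(B)\to0.
\end{equation*}
\end{prop}
\begin{proof}
By Lemma \ref{Cech} and Theorems \ref{SteinB} and \ref{flagB}, the sequence $0\to Z\to K^0\to K^1\to\cdots$ is exact. It remains exact after applying $E\ho-$. So $E\ho K$ has no cohomology in positive degrees, and $\HH^0(E\ho K)=E\ho\M(X)$.

Apply the functor $K(-)$ to the sequences of Lemma \ref{diagonal} for $U=U_\sigma$. We obtain an exact sequence of complexes
\begin{equation*}
\cdots\to(E\ho K)^{r_1}\to E\ho K\to K_B\to0,
\end{equation*}
where $\HH^0(K_B)=\M(B)$ by Lemma \ref{Cech}. Put $r_0=1$, and let $N_j\subseteq(E\ho K)^{r_j}$ be the kernel of the outgoing map. Then $\HH^q(N_j)\cong\HH^{q+1}(N_{j+1})$ for all $q>0$.

If $X$ is Stein, then $N_j=0$ for large $j$. If $X=G/P$, then the covering is finite, so the complexes $N_j$ are uniformly bounded above. In both cases, it follows that $\HH^q(N_j)=0$ for all $q>0$ and all $j$. The vanishing of $\HH^1(N_0)$ and $\HH^1(N_1)$ gives the result.
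\end{proof}

In view of the first differentials in Lemma \ref{diagonal}, this proposition is the localization formula
\begin{equation*}
\M(B)\cong\O(\widetilde{B})\ho_{\C[z_1,\dots,z_m]}\M(X),\qquad\text{resp.}\qquad\M(B)\cong\A(B)\ho_R\M(X).
\end{equation*}

\begin{thm}\label{thmA}
\leavevmode
\begin{enumerate}[(i)]
\item With $B$ as above, every $s\in\M(B)$ is the sum of a convergent series $\sum f_km_k|_B$, where $m_k\in\M(X)$ and $f_k\in\A(B)$. If $X$ is Stein, we can take $f_k\in\O(B)$.
\item The functor $\Gamma(X,-)$ is exact and faithful on pseudo-coherent $\A$-modules.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition \ref{localization}, $s$ comes from an element of $E\ho Z$. Write this element as $\sum c_ke_k\otimes z^{(k)}$, as in Proposition \ref{Frechet}.(iv). Then $s$ is the image of the convergent series
\begin{equation}\label{series}
\sum_kc_k\,\iota(e_k)\,z_i^{(k)}\ \in\ \A(B)\otimes_{A_i}L_i^0.
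\end{equation}
This proves (i).

Exactness in (ii) follows from the vanishing of $\HH^1$. For faithfulness, let $\phi:\M\to\N$ be a morphism of pseudo-coherent modules which is zero on global sections. Choose the covering so that $\N$ also has a resolution by finite free modules on each $U_i$. By Lemma \ref{acyclic}, we have a presentation
\begin{equation*}
A_i^b\overset{\delta}{\longrightarrow}A_i^a\longrightarrow\N(U_i)\longrightarrow0,
\end{equation*}
and $\phi$ lifts to an $A_i$-linear map $g:L_i^0\to A_i^a$.

By assumption, the Fr\'echet space $\{(z,u)\in Z\oplus A_i^b:g(z_i)=\delta(u)\}$ surjects onto $Z$. So the null sequence $z^{(k)}$ lifts to a null sequence $(z^{(k)},u^{(k)})$ in this space. The image of (\ref{series}) under $g$ is then
\begin{equation*}
\delta\Big(\sum_kc_k\,\iota(e_k)\,u^{(k)}\Big),
\end{equation*}
where the series converges in $\A(B)^b$. Hence $\phi(s)=0$ for every $s\in\M(B)$. These sections generate $\M|_B$, and the sets $B$ cover $X$, so $\phi=0$.
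\end{proof}

\section{Operators of finite order}
Let $z$ be the coordinate on $\mathbb{P}^1$, and let $\partial=\mathrm{d}/\mathrm{d}z$. The function
\begin{equation*}
a=\exp\Big(\frac1z+\frac1{z-1}\Big)
\end{equation*}
is holomorphic on $\mathbb{P}^1\setminus\{0,1\}$ and has essential singularities at $0$ and $1$. Consider the column $c=(1,a)^t$, the row $w=(-a,1)$ and the matrix of differential operators
\begin{equation*}
g=1+c\,\partial\,w.
\end{equation*}
Since $wc=0$, this matrix is invertible, with inverse $1-c\,\partial\,w$.

Let $M$ be the locally free $\D$-module obtained by glueing the modules of row vectors $\D^2$ on $\mathbb{P}^1\setminus\{1\}$ and on $\mathbb{P}^1\setminus\{0\}$ by right multiplication with $g$.

\begin{prop}\label{counterexample}
Let $Z\subseteq\mathbb{P}^1$ be a connected open set or a closed disc, and suppose that it contains $0$ and $1$. Then $\HH^0(Z,M)=0$, and $\HH^1(Z,M)$ is infinite-dimensional.
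\end{prop}
\begin{proof}
Fix $x\in Z$ and put $M(x)=\O(x)\otimes_\O M$. We claim that $\HH^0(Z,M(x))=0$. A section over a closed disc extends to a connected neighbourhood, so we may assume that $Z$ is open. By the identity theorem, we may also assume that $\infty\notin Z$.

A nonzero section is a pair of nonzero rows $Q$, $Q'$ of differential operators, with meromorphic coefficients on $Z\setminus\{1\}$ and $Z\setminus\{0\}$ respectively, such that
\begin{equation*}
Q'=Q+(Qc)\,\partial\,w.
\end{equation*}
As $Z\setminus\{1\}$ is connected, $Q$ has a finite order $d$. Let $(q_1,q_2)\neq0$ be its row of coefficients in order $d$. Since $a$ is not meromorphic at $0$, the function $q_1+q_2a$ is nonzero. So $Q'$ has order $d+1$, with leading row
\begin{equation*}
(q_1+q_2a)\cdot(-a,1).
\end{equation*}
Both entries of this row are meromorphic at $1$, and hence so is $a$. This contradiction proves the claim.

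It follows that $\HH^0(Z,M)=0$. The long exact sequence for $M\subseteq M(x)$ now embeds the infinite-dimensional stalk $(M(x)/M)_x$ into $\HH^1(Z,M)$.
\end{proof}

By Theorem \ref{IntroB}, the module $\D^\infty\otimes_\D M$ is acyclic on $\mathbb{P}^1$ and is topologically generated by its global sections. Thus the equation $Q'=Qg$ has nonzero solutions, and all of them have infinite order.

\end{document}
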